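# Exact Line Shape for the Optically Induced Kondo Effect at Finite Temperature and Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the whole absorption spectrum of a quantum dot in which the absorbed photon switches on a Kondo coupling. In an integrable regularization of the Kondo model, the spectrum is a finite sum of Lorentzians with complex weights, for any impurity spin, temperature and magnetic field. The weights are explicit ratios of determinants. In the scaling limit, the positions and widths follow from a single nonlinear integral equation. The known edge exponents reappear as the low-temperature limit of the linewidth, whose Fermi-liquid corrections are also obtained.

---

Optical absorption can create a local moment in a quantum dot, and so probes how Kondo screening sets in [1]. Fujii, Furusaki, Kawakami and Sigrist studied this process in a two-level dot at zero temperature [2]. Using boundary conformal field theory [3] and the Bethe ansatz, they found the edge exponent, its field dependence, and a logarithmic correction in the underscreened case. The numerical renormalization group later gave the spectrum over the whole crossover [4,5], most recently as a work distribution [6], and the field-dependent singularity has been observed [7].

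Analytic results beyond the exponents are scarce. Vasseur *et al.* developed a form-factor expansion for quenches in resonant level models [8]. Lukyanov *et al.* proposed an exact overlap between two Kondo ground states [9]. Bettelheim expressed Kondo overlaps as Slavnov determinants and analyzed them by a saddle-point method [10]. To our knowledge, no exact line shape is known for the Kondo model at arbitrary temperature $T$ and field $H$.

In this paper we derive such a line shape, Eqs. (13) and (14). We exchange the roles of time and inverse temperature, so that absorption adds one site to a Heisenberg ring and the thermal average reduces to a single state. Transfer matrices have been used in a related way for impurity thermodynamics [11]. Our treatment of the weights adapts the thermal form factors of Dugave, Göhmann and Kozlowski [12], with their constant twist replaced by the rapidity-dependent factor of an impurity.

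We begin with the effective model of Ref. [2], without potential scattering. Each level of the excited dot carries a spin coupled to its own level-one SU(2) current $J^a$. For one channel and a general spin $S$, we define

$$
G_S(t;H)=\big\langle e^{i\mathcal H_0t}\,e^{-i(\mathcal H_0+\mathcal H_K)t}\big\rangle ,\qquad \mathcal H_K=g\,J^a(0)S^a . \tag{1}
$$

Here $v_F=1$, and $\mathcal H_0$ includes the Zeeman energy $-HS^z_{\rm tot}$. The electrons are initially thermal, and the impurity is in the state $|S\rangle$ with $S^z=S$. The opposite polarization is obtained by $H\to-H$. The optical operator of Ref. [2] creates a singlet of the two spins. Since $S^z$ is conserved in each channel, the correlation function of the dot is

$$
G(t)=\tfrac12\sum_\pm G^{(1)}_{1/2}(t;\pm H)\,G^{(2)}_{1/2}(t;\mp H). \tag{2}
$$

The spectrum $I(\omega)$ is its Fourier transform, with the dipole matrix element omitted and $\omega$ measured from the bare excitation energy. It therefore suffices to find $G_S$.

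We regularize (1) in the manner of the Bethe-ansatz solution [13]. A long, even chain of electron spins $\boldsymbol\sigma_j$ moves by one site per unit time. Each spin is scattered once by the unitary matrix

$$
\mathcal S_j=\frac{\xi-i(\frac12+\mathbf S\cdot\boldsymbol\sigma_j)}{\xi-i(S+\frac12)} . \tag{3}
$$

For large $\xi$ this equals $\exp(-i\,\mathbf S\cdot\boldsymbol\sigma_j/\xi)$ up to a phase, so $g=1/\pi\xi$. The chain is prepared in the state

$$
\varrho\propto\tau^N\exp\Big(\frac h2\sum_j\sigma_j^z\Big),\qquad 
\tau={\rm tr}_b\prod_j(\boldsymbol\sigma_b\cdot\boldsymbol\sigma_j), \tag{4}
$$

with $N$ even. The Hermitian operator $\tau$ is a transfer matrix of the Heisenberg chain. The Hamiltonian $-\ln|\tau|$ has the antiferromagnetic ground state and spinons of energy $-\ln|\tanh(\pi x/2)|$, which tends to $|p|$ at small momentum. Thus $T=1/N$ and $h=H/T$. At the integer time $n$,

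$$
G_S(n)={\rm Tr}\,\varrho\,\langle S|\mathcal S_1\cdots\mathcal S_n|S\rangle . \tag{5}
$$

The scaling limit is $N,\xi\to\infty$ with $h$, $nT$ and $T/T_K$ fixed, where $T_K=\pi e^{-\pi\xi}$. At long distances $\boldsymbol\sigma_j$ consists of two chiral currents and a staggered term. One current turns (5) into the time-ordered exponential (1). The other gives the complex conjugate of (1) with the ferromagnetic coupling $-g$, which does not grow. The staggered term oscillates at the cutoff frequency and only renormalizes the couplings, and the marginal interaction between the two currents is $O(g)$ at the Kondo scale. The usual universality argument therefore identifies the limit of (5) with (1).

We now read (4) and (5) in the transverse direction. The $N$ auxiliary spins in $\tau^N$ form a ring, and each electron spin acts on it through

$$
\mathcal T(u)=e^{h\sigma^z/2}\prod_{k=1}^N\Big(u+\frac i2\,\boldsymbol\sigma\cdot\boldsymbol\sigma_k\Big),\qquad
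\tilde{\mathcal T}(u)=\mathcal T(u)\,\frac{u-\xi+i(\frac12+\mathbf S\cdot\boldsymbol\sigma)}{u-\xi+i(S+\frac12)} . \tag{6}
$$

The last factor is $\mathcal S$ at $u=0$. Tracing out an unscattered electron gives ${\rm tr}\,\mathcal T(0)$, and tracing out a scattered one gives ${\rm tr}\,\tilde{\mathcal T}(0)$. The unscattered electrons project on the leading eigenvector $|\Psi_0\rangle$ of ${\rm tr}\,\mathcal T(0)$. This is the nondegenerate leading state of a six-vertex model, with $M=N/2$ reversed spins. Calling its eigenvalue $\Lambda_0(0)$, we have

$$
G_S(n)=\frac{\langle\Psi_0,S|\,[{\rm tr}\,\tilde{\mathcal T}(0)]^n\,|\Psi_0,S\rangle}{\Lambda_0(0)^n\,\langle\Psi_0|\Psi_0\rangle}. \tag{7}
$$

Both matrices in (6) obey the same Yang–Baxter algebra. Their diagonal entries have the eigenvalues $(a,d)$ and $(a,ds)$ on the fully polarized state, where

$$
a=e^{h/2}\Big(u+\frac i2\Big)^N,\quad d=e^{-h/2}\Big(u-\frac i2\Big)^N,\quad 
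s=\frac{u-\xi+i(\frac12-S)}{u-\xi+i(\frac12+S)} .
$$

Only eigenstates $|\Psi_\nu\rangle=\prod_j\tilde{\mathcal T}_{12}(\mu_j)|0,S\rangle$ with $M$ roots contribute to (7). With $Q_\nu(u)=\prod_j(u-\mu_j)$, their eigenvalues are

$$
\Lambda_\nu(u)=a(u)\frac{Q_\nu(u-i)}{Q_\nu(u)}\,[1+\mathfrak a_\nu(u)],\qquad
\mathfrak a_\nu(u)=\frac{d(u)\,s(u)\,Q_\nu(u+i)}{a(u)\,Q_\nu(u-i)}, \tag{8}
$$

and the Bethe equations read $\mathfrak a_\nu(\mu_j)=-1$. The roots $\lambda_j$ of $\Psi_0$ define $Q_0$, $\Lambda_0$ and $\mathfrak a_0$ in the same way, with $s=1$. We write $\rho_\nu=\Lambda_\nu/\Lambda_0$.

Bethe vectors form a basis for generic twist and generic inhomogeneities [14]. We ensure this by giving $u$ small generic shifts in the $N$ factors of (6), and we remove the shifts at the end. Equation (7) is continuous in these shifts and in $h$, and the algebra below does not use the form of $a$ and $d$.

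The impurity operators in $\tilde{\mathcal T}_{12}$ are $S^z$ and $S^-$ only. Projecting on $\langle S|$ discards every term with $S^-$, so that

$$
\langle S|\Psi_\nu\rangle=\prod_j s(\mu_j)\,|\mu\rangle,\qquad |\mu\rangle=\prod_j\mathcal T_{12}(\mu_j)|0\rangle .
$$

Likewise $\langle\Psi_\nu|S\rangle=\langle\mu|=\langle0|\prod_j\mathcal T_{21}(\mu_j)$. The scalar product $\langle\lambda|\mu\rangle$ is symmetric, and hence

$$
G_S(n)=\sum_\nu w_\nu\,\rho_\nu(0)^n,\qquad 
w_\nu=\frac{\langle\lambda|\mu\rangle^2\prod_js(\mu_j)}{\langle\Psi_0|\Psi_0\rangle\langle\Psi_\nu|\Psi_\nu\rangle}. \tag{9}
$$

For on-shell $\lambda_j$ and arbitrary $\mu_j$, Slavnov's formula [15] states

$$
\langle\lambda|\mu\rangle=\prod_jd(\lambda_j)\;\frac{\det[\partial_{\lambda_j}\Lambda_0(\mu_k)]}{\det[1/(\mu_k-\lambda_j)]}. \tag{10}
$$

Let $\Lambda_a$ and $\Lambda_d$ be the terms of $\Lambda_0$ proportional to $a$ and $d$. Then

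$$
\partial_{\lambda_j}\Lambda_0(u)=\frac{\Lambda_0(u)}{u-\lambda_j}-\frac{\Lambda_a(u)}{u-i-\lambda_j}-\frac{\Lambda_d(u)}{u+i-\lambda_j}.
$$

Multiplication by the inverse Cauchy matrix replaces the functions $1/(u-\lambda_j)$ by the combinations

$$
\frac{Q_\nu(u)}{Q_0(u)(u-\mu_l)}\,\frac{Q_0(\mu_l)}{Q_\nu'(\mu_l)},
$$

which equal $\delta_{kl}$ at $u=\mu_k$. A diagonal similarity transformation removes the remaining factors $Q_0(\mu_l)/Q_0(\mu_k)$. Equation (8) gives $a(\mu_k)Q_\nu(\mu_k-i)/Q'_\nu(\mu_k)=\Lambda_\nu(\mu_k)/\mathfrak a_\nu'(\mu_k)$, and we obtain

$$
\langle\lambda|\mu\rangle=\mathcal D_{0\nu}\prod_jd(\lambda_j)\Lambda_0(\mu_j),\qquad
\mathcal D_{0\nu}=\det\Big[\delta_{kl}-\frac{\rho_\nu(\mu_k)\,W(\mu_k,\mu_l)}{\mathfrak a'_\nu(\mu_k)}\Big], \tag{11}
$$

where

$$
W(u,v)=\frac1{u-v-i}+\frac{\mathfrak a_\nu(u)/s(u)}{u-v+i}.
$$

The same calculation for coinciding sets of roots gives the Gaudin norm. With $K(x)=1/[\pi(1+x^2)]$,

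$$
\langle\Psi_\nu|\Psi_\nu\rangle=\mathcal D_\nu\prod_jd(\mu_j)s(\mu_j)\Lambda_\nu(\mu_j),\qquad
\mathcal D_\nu=\det\Big[\delta_{kl}-\frac{2\pi iK(\mu_k-\mu_l)}{\mathfrak a'_\nu(\mu_k)}\Big], \tag{12}
$$

and similarly for $\Psi_0$.

The products in (9) now combine into

$$
\prod_j\frac{\rho_\nu(\lambda_j)}{\rho_\nu(\mu_j)}\;\frac{d(\lambda_j)\Lambda_0(\mu_j)}{d(\mu_j)\Lambda_\nu(\lambda_j)} .
$$

We insert (8) for $\Lambda_\nu$ and write $\Lambda_0=d\,(1+1/\mathfrak a_0)\,Q_0(u+i)/Q_0(u)$. The factors of $Q$ cancel, because both give $\prod_{jk}(\mu_j-\lambda_k+i)/(\mu_j-\lambda_k)$. The Bethe equations also imply $\prod_jd(\lambda_j)/a(\lambda_j)=1$. The weights are therefore

$$
w_\nu=\frac{\mathcal D_{0\nu}^2}{\mathcal D_0\mathcal D_\nu}\prod_{j=1}^M\frac{\rho_\nu(\lambda_j)}{\rho_\nu(\mu_j)}\,\frac{1+1/\mathfrak a_0(\mu_j)}{1+\mathfrak a_\nu(\lambda_j)} . \tag{13}
$$

Summing over time with $G_S(-n)=G_S(n)^*$ gives the line shape

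$$
I_S(\omega)={\rm Re}\sum_\nu w_\nu\,\frac{1+\rho_\nu(0)e^{i\omega}}{1-\rho_\nu(0)e^{i\omega}} . \tag{14}
$$

Equations (13) and (14) are our main result. They are identities of the regularized model for all $\omega$, $N$, $h$, $\xi$ and $S$. Each term is a lattice Lorentzian of half-width $-\ln|\rho_\nu(0)|$. By (2), the spectrum of the two-level dot has the same form, with the weights and the eigenvalue ratios of the two channels multiplied.

The sum rule $\sum_\nu w_\nu=1$ can be checked directly for $M=1$. With $r=d/a$, the weight is the residue at $u=\mu$ of

$$
\frac{(r-1)(1-s)}{r'(\lambda)(u-\lambda)^2(rs-1)} .
$$

Apart from the Bethe roots, the only pole is at $u=\lambda$, and its residue is $-1$ as required.

We next eliminate the individual roots. As in Ref. [12], we take a contour $\mathcal C$ around the origin and both sets of roots. It excludes $\pm i/2$, the pole of $s$ and the zeros of $\Lambda_0\Lambda_\nu$, and its interior does not meet its translates by $\pm i$. The function

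$$
z=\ln\frac{1+\mathfrak a_\nu}{1+\mathfrak a_0}
$$

is single-valued on $\mathcal C$, and $z'$ has residue $1$ at $\mu_j$ and $-1$ at $\lambda_j$. Converting sums over roots into integrals and integrating by parts, we find for $u$ inside $\mathcal C$

$$
\ln\frac{\mathfrak a_\nu(u)}{\mathfrak a_0(u)}=\ln s(u)-\oint dv\,K(u-v)z(v),\qquad
\ln\rho_\nu(u)=\oint\frac{dv}{2\pi}\frac{z(v)}{(v-u)(v-u+i)} . \tag{15}
$$

Different states correspond to different choices of the zeros of $1+\mathfrak a_\nu$ enclosed by $\mathcal C$. The weight becomes

$$
w_\nu=\frac{\mathcal D_{0\nu}^2}{\mathcal D_0\mathcal D_\nu}\exp\oint\frac{du}{2\pi i}\,z(u)\,\partial_u\ln\frac{\rho_\nu\,\mathfrak a_0}{1+\mathfrak a_0}. \tag{16}
$$

The $\rho_\nu$ part follows by partial integration. For the other part, write $e^z=f_1Q_\nu/Q_0$ and $\mathfrak a_0/(1+\mathfrak a_0)=f_2/Q_0$, where $f_1$ and $f_2$ have no zeros or poles inside $\mathcal C$. The purely polynomial term decays at infinity and drops out. The two cross terms give $\prod_jf_2(\lambda_j)/[f_1(\lambda_j)f_2(\mu_j)]$, which is the last factor of (13).

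By the residue theorem, $\mathcal D_\nu$ and $\mathcal D_{0\nu}$ are Fredholm determinants $\det(1-\hat V)$ on $\mathcal C$. Their kernels are $K/(1+\mathfrak a_\nu)$ and $\rho_\nu W/[2\pi i(1+\mathfrak a_\nu)]$, respectively. The cutoff $N$ now enters only through the equilibrium function $\mathfrak a_0$.

To remove the cutoff from the poles, we split $\mathcal C$ into upper and lower branches $\mathcal C_\pm$. Both run from left to right and are extended to infinity along a common path. On $\mathcal C_-$ we write $z=y+\bar z$, where

$$
y=\ln\frac{\mathfrak a_\nu}{\mathfrak a_0},\qquad \bar z=\ln\frac{1+1/\mathfrak a_\nu}{1+1/\mathfrak a_0},
$$

with logarithms continued from zero at $-\infty$. We take the roots to lie in $|{\rm Im}\,u|<1/2$. Roots outside this strip can be kept as explicit factors alongside $s$.

The integral over $y$ can then be moved to the line ${\rm Im}\,u=-1/2$. On this line $K$ and $(\ln s)'/2\pi i$ have the Fourier transforms $e^{-|p|}$ and $e^{-S|p|}$, the latter centered at $\xi$. Dividing (15) by $1+e^{-|p|}$ gives

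$$
y(u)=\ln\Sigma(u-\xi)+\int_{\mathcal C_+}\!dv\,F(u-v)z(v)-\int_{\mathcal C_-}\!dv\,F(u-v)\bar z(v), \tag{17}
$$

where

$$
F(x)=\int\frac{dp}{2\pi}\frac{e^{ipx}}{1+e^{|p|}},\qquad
\Sigma(u)=i\,\frac{\Gamma(\frac S2+\frac14-\frac{iu}2)\,\Gamma(\frac S2+\frac14+\frac{iu}2)}{\Gamma(\frac S2-\frac14+\frac{iu}2)\,\Gamma(\frac S2+\frac34-\frac{iu}2)} .
$$

The function $\ln\Sigma$ runs from $0$ to $i\pi$. For $S=1/2$ we have $\Sigma=-\tanh(\pi u/2)$, which on the lines ${\rm Im}\,u=\pm1/2$ is the known scattering amplitude of a spinon on the Kondo impurity [13], or its inverse.

On the line ${\rm Im}\,v=-1/2$, the kernel of $\ln\rho_\nu(0)$ in (15) has the transform $e^{-|p|/2}$. Inserting (17) divides it by $1+e^{-|p|}$, so that

$$
\ln\rho_\nu(0)=-iE_K+\int_{\mathcal C_-}\frac{\bar z\,dv}{2i\sinh\pi v}-\int_{\mathcal C_+}\frac{z\,dv}{2i\sinh\pi v}\equiv-iE_K-\mathcal E_\nu . \tag{18}
$$

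The constant $E_K$ comes from $\ln\Sigma$. It is real and independent of $T$ and $H$, and it only shifts the threshold.

The equilibrium function obeys an equation of the form (17), with the driving term $-h/2-2iN\arctan e^{-\pi u}$ [16]. We add this equation to (17) and set $u=x+\pi^{-1}\ln2N$. The opposite Fermi point is then at a distance of order $\ln N$. It decouples because $F(x)\sim x^{-2}$, and for states that leave it unexcited we arrive at

$$
\begin{aligned}
\ln\mathfrak a_\nu(x)={}&-\frac H{2T}-ie^{-\pi x}+\ln\Sigma\Big(x-\frac1\pi\ln\frac{\pi T}{2T_K}\Big)\\
&+\int_{\mathcal C_+}\!dv\,F(x-v)\ln(1+\mathfrak a_\nu)-\int_{\mathcal C_-}\!dv\,F(x-v)\ln(1+\mathfrak a_\nu^{-1}) .
\end{aligned}\tag{19}
$$

The poles are given by

$$
\frac{\mathcal E_\nu}T=\Phi[\mathfrak a_0]-\Phi[\mathfrak a_\nu],\qquad
\Phi[\mathfrak a]=\int_{\mathcal C_-}\!\frac{dx}{2i}\,e^{-\pi x}\ln(1+\mathfrak a^{-1})-\int_{\mathcal C_+}\!\frac{dx}{2i}\,e^{-\pi x}\ln(1+\mathfrak a). \tag{20}
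$$

Here $\Phi[\mathfrak a_0]=\pi/12+h^2/8\pi$, as fixed by the free energy of one chiral current. Equations (19) and (20) depend only on $T/T_K$ and $H/T_K$. Each solution contributes ${\rm Re}\{2w_\nu/[\mathcal E_\nu-i(\omega-E_K)]\}$ to the spectrum.

We call the solution that evolves from $\mathfrak a_0$ as $T/T_K$ is lowered the principal line, and write its pole as $\mathcal E=\gamma+i\delta$. A zero-temperature decay $t^{-2\Delta_s}$ corresponds to $\gamma\to2\pi T\Delta_s$, so the width $\gamma$ extends the edge exponent to the whole crossover. We examine it in two cases.

*(i) complete screening* with $S=1/2$. For $T,|H|\ll T_K$ the impurity term in (19) is

$$
\ln\Sigma=i\pi-\frac{\pi T}{T_K}e^{-\pi x}+O(T^3/T_K^3).
$$

The constant replaces $h$ by $h-2\pi i$. The next term multiplies the driving exponential by $1-i\pi T/T_K$, which is absorbed by a shift of $x$. Hence

$$
\frac{\mathcal E}T\simeq\frac\pi{12}+\frac{h^2}{8\pi}-\frac1{1-i\pi T/T_K}\Big[\frac\pi{12}+\frac{(h-2\pi i)^2}{8\pi}\Big],
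$$

and therefore

$$
\gamma=2\pi T\Big[\Big(\frac12-\frac H{4T_K}\Big)^2-\frac{5\pi^2}{24}\frac{T^2}{T_K^2}+\cdots\Big],\qquad
\delta=\frac H2-\frac{H^2}{8T_K}+\frac{5\pi^2T^2}{12T_K}+\cdots . \tag{21}
$$

The $H^2$ term of $\delta$ identifies the impurity susceptibility as $1/4T_K$. At $H=0$ we recover $\Delta_s=1/4$. For the two-level dot the widths add, so the principal line has $\gamma\simeq\pi T$ when $T$ is below both Kondo temperatures.

For $T\ll H$ with $H/T_K$ arbitrary, we return to (15). Only the line $u=x-i/2$ contributes. There $\mathfrak a_0=e^{-\varepsilon(x)/T}$, and the dressed energy $\varepsilon$ is negative for $|x|<q$. Writing $\mathfrak a_\nu/\mathfrak a_0=e^{i\phi}$, we have the Sommerfeld expansion

$$
z=i\phi\,\theta(-\varepsilon)-\tfrac12T\phi^2\,\delta(\varepsilon)+\cdots .
$$

Let $\hat K$ denote convolution with $K$ on $(-q,q)$. To leading order,

$$
(1+\hat K)\phi=\vartheta,\qquad \vartheta=\pi+2\arctan[(x-\xi)/S].
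$$

The first term of $z$ only moves the line. The second gives $\gamma=T\phi(q)^2\sigma_0(q)/2\varepsilon'(q)$, where $\sigma_0$ is the bulk root density and we used $\phi(-q)\to0$ in the scaling limit. Since the velocity $\varepsilon'(q)/2\pi\sigma_0(q)$ tends to one, $\gamma=T\phi(q)^2/4\pi$.

Now define $Z$ and $\sigma_{\rm imp}$ by $(1+\hat K)Z=1$ and $(1+\hat K)\sigma_{\rm imp}=\vartheta'/2\pi$, and let $n_{\rm imp}=\int_{-q}^q\sigma_{\rm imp}\,dx$. We differentiate the equation for $\phi$, multiply by $Z$ and integrate. This gives $2\pi n_{\rm imp}=Z(q)[\phi(q)-\phi(-q)]$. With the known limit $Z(q)\to1/\sqrt2$, we obtain

$$
\gamma=2\pi T\,n_{\rm imp}^2 . \tag{22}
$$

This is the field-dependent exponent $\Delta_s=n_{\rm imp}^2$ of Ref. [2], now derived from the correlation function itself. It agrees with (21), because $n_{\rm imp}\simeq1/2-H/4T_K$.

*(ii) underscreening* with $S>1/2$. The case $S=1$ describes a triplet excitation of a dot with strong Hund's-rule coupling and one screening channel. For $H=0$ and $T\ll T_K$, Stirling's formula gives

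$$
\ln\Sigma\simeq i\pi\Big[1-\frac{S-1/2}{\ln(T_K/T)}\Big]
$$

in the region $x=O(1)$. To leading logarithmic order this is again a constant shift of $h$, and (20) yields

$$
\gamma\simeq\frac{\pi T}2\Big[1-\frac{2S-1}{\ln(T_K/T)}\Big]. \tag{23}
$$

Integrating the running dimension $\gamma/2\pi T$ over scales gives $G_S\propto t^{-1/2}(\ln t)^{S-1/2}$ at $T=0$. For $S=1$ this is the law $\sqrt{\ln t/t}$ of Ref. [2], which thus belongs to the triplet. A singlet excitation with nonzero Hund's-rule coupling lies outside our solution. Without that coupling, a ferromagnetic channel contributes a factor of one to (2) in the scaling limit, and case (i) applies to the other channel.

In summary, the absorption spectrum for the optically induced Kondo effect is given at all frequencies, temperatures and fields by Eqs. (13) and (14), and its universal poles are given by Eqs. (19) and (20). The first pair is exact at every value of the cutoff. The passage to the continuum rests on the standard scaling argument. We have not evaluated the limiting weights in closed form, nor proved that the cutoff can be removed term by term in (14), so the universal spectrum is to be understood as the limit of the full finite sum. The dependence of the linewidth on temperature and field could be tested by the numerical renormalization group, and in experiments of the type reported in Ref. [7].

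---

[1] K. Kikoin and Y. Avishai, Phys. Rev. B **62**, 4647 (2000).

[2] T. Fujii, A. Furusaki, N. Kawakami, and M. Sigrist, arXiv:cond-mat/0009320.

[3] I. Affleck and A. W. W. Ludwig, J. Phys. A **27**, 5375 (1994).

[4] R. W. Helmes, M. Sindel, L. Borda, and J. von Delft, Phys. Rev. B **72**, 125301 (2005).

[5] H. E. Türeci *et al.*, Phys. Rev. Lett. **106**, 107402 (2011).

[6] H. T. M. Nghiem, T. A. Costi, S. Campbell, and A. K. Mitchell, arXiv:2608.11196.

[7] C. Latta *et al.*, Nature **474**, 627 (2011).

[8] R. Vasseur, K. Trinh, S. Haas, and H. Saleur, Phys. Rev. Lett. **110**, 240601 (2013).

[9] S. L. Lukyanov, H. Saleur, J. L. Jacobsen, and R. Vasseur, Phys. Rev. Lett. **114**, 080601 (2015).

[10] E. Bettelheim, arXiv:1501.00424; arXiv:1804.06082.

[11] M. Bortz and A. Klümper, J. Phys. A **37**, 6413 (2004); C. Rylands and N. Andrei, arXiv:1804.00726.

[12] M. Dugave, F. Göhmann, and K. K. Kozlowski, J. Stat. Mech. (2013) P07010.

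[13] N. Andrei, K. Furuya, and J. H. Lowenstein, Rev. Mod. Phys. **55**, 331 (1983); A. M. Tsvelick and P. B. Wiegmann, Adv. Phys. **32**, 453 (1983); P. Fendley, Phys. Rev. Lett. **71**, 2485 (1993).

[14] V. Tarasov and A. Varchenko, Int. Math. Res. Not. **1995**, 637 (1995).

[15] N. A. Slavnov, Theor. Math. Phys. **79**, 502 (1989).

[16] A. Klümper, M. T. Batchelor, and P. A. Pearce, J. Phys. A **24**, 3111 (1991); C. Destri and H. J. de Vega, Phys. Rev. Lett. **69**, 2313 (1992).
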